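# The Complex Frobenius Theorem for Lipschitz Structures, by Orthogonal Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the complex Frobenius theorem of Hill and Taylor for a Lipschitz subbundle $\mathcal S$ of the complexified tangent bundle of a manifold. On each leaf, holomorphic coordinates are obtained by projecting the linear coordinates onto a weighted Bergman space. A duality argument shows that they depend on the leaf in a Lipschitz fashion. The resulting chart is bi-Lipschitz, its derivatives along the leaves are Hölder continuous of every exponent less than one, and no extra hypothesis on $\mathcal S\cap\overline{\mathcal S}$ is needed.

**Contents:** 1. Introduction, 2. Dividing out real vector fields, 3. The Bergman projection of a Lipschitz complex structure, 4. Holomorphic coordinates with parameters, 5. Charts on Levi-flat CR-manifolds, 6. The general case, A. Interior elliptic estimates, B. The case of $C^1$ bundles.

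## 1. Introduction

Let $\Omega$ be a smooth manifold of dimension $n$. A Lipschitz subbundle of $\mathbb CT\Omega$ is *involutive* if the bracket of any two of its Lipschitz sections takes values in it almost everywhere. The complex Frobenius theorem concerns bundles $\mathcal S$ such that

$$
\mathcal S\ \text{ and }\ \mathcal S+\overline{\mathcal S}\ \text{ are involutive Lipschitz subbundles of }\ \mathbb CT\Omega. \tag{1.1}
$$

Such a bundle determines real Lipschitz bundles $\mathcal V\subset\mathcal E\subset T\Omega$, by

$$
\mathcal S\cap\overline{\mathcal S}=\mathbb C\mathcal V,\qquad \mathcal S+\overline{\mathcal S}=\mathbb C\mathcal E. \tag{1.2}
$$

We denote their ranks by $\ell$ and $k=\ell+2m$, so $\mathcal S$ has rank $\ell+m$. When $\mathcal V=0$, one calls $\mathcal S$ a Levi-flat CR structure, and the functions annihilated by its sections are called CR functions.

Nirenberg [Ni] showed that a smooth $\mathcal S$ is locally equivalent to a constant one, using the Newlander–Nirenberg theorem [NN]. The Lipschitz case is due to Hill and Taylor [HT2]. For $\mathcal V=0$, their Proposition 5.1 gives a local homeomorphism $\Phi$ onto an open subset of $\mathbb C^m\times\mathbb R^{n-k}$ whose components are CR functions. It is a $C^{1+r}$ embedding of each leaf of $\mathcal E$, for each $r<1$, and

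$$
\Phi,\ X\Phi\in C^s,\qquad X\in\operatorname{Lip}(\mathcal E),\quad s<1/2. \tag{1.3}
$$

For $\mathcal V\ne0$, their Proposition 6.1 exhibits $\mathcal S$ as the pull-back of a Levi-flat structure under a Lipschitz fibration. It assumes "Hypothesis V," that $\mathcal E$ has a commuting Lipschitz frame, part of which spans $\mathcal V$.

The proof in [HT2] rests on Malgrange's method [M], as adapted in [HT1]. One solves a nonlinear elliptic system in Zygmund spaces, shows that the transformed structure is real analytic, applies an analytic Frobenius theorem, and follows the parameters through each step. Gong [G] treated bundles of class $C^r$, $r>1$, by a Nash–Moser iteration descended from [We]. Yao [Y1] obtained sharp results in that range by refining Malgrange's method. His thesis [Y2] covers Lipschitz and rougher bundles without Hypothesis V. In the Lipschitz case it gives a chart which, with its derivatives along the leaves, is Hölder continuous of every exponent less than one.

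Our purpose is to prove the theorem of [HT2] by a linear argument. The main result, Proposition 6.1, assumes only (1.1). It yields the fibration, and a chart satisfying

$$
\Phi\ \text{ is bi-Lipschitz},\qquad X\Phi\in C^s,\qquad X\in\operatorname{Lip}(\mathcal E),\quad s<1. \tag{1.4}
$$

The Lipschitz bound on $\Phi$ appears to be new. We do not treat bundles rougher than Lipschitz, or the logarithmic refinement for two-dimensional leaves in Appendix B of [HT2].

Here is the idea. A leaf can be identified with the unit ball in $\mathbb C^m$, carrying a complex structure near the standard one. Let $P$ be the orthogonal projection onto its holomorphic functions, in $L^2$ of the measure $e^{-N/(1-|z|^2)}dx$. We take as coordinates

$$
Pz_1,\dots,Pz_m. \tag{1.5}
$$

If $P'$ belongs to a second leaf, then

$$
P'-P=P'(I-P)-(I-P')P. \tag{1.6}
$$

A single weighted estimate for $I-P$ shows that (1.5) is a coordinate system, and also bounds both terms of (1.6), applied to $z_j$, by the distance between the leaves.

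The $L^2$ approach to the Newlander–Nirenberg theorem is due to Kohn [K] and Hörmander [Ho2, §5.7]; see also [Ho1], where the vector fields and their commutators are $C^1$. Our Hilbert space argument is Hörmander's. The insertion of extra powers of the boundary distance follows Donnelly–Fefferman [DF] and Berndtsson–Charpentier [BC]. The dependence of Bergman projections on parameters has been studied in other settings, for example in [GK], [Wa], [Ch]. The point here is that, with the weight above, these arguments work for Lipschitz coefficients and compare two structures in the sup norm.

The paper runs as follows. Section 2 contains one proposition that serves both to flatten $\mathcal E$ and to divide out $\mathcal V$. The weighted estimate is proved in §3, and (1.5) is shown to be a chart in §4. Sections 5 and 6 assemble these results. Appendix A records the standard interior estimate for linear elliptic systems. Appendix B, which is not needed for the main result, shows that $\Phi$ is a $C^1$ diffeomorphism when $\mathcal S$ is $C^1$. Proposition 5.2 of [HT2] reaches this conclusion for Levi-flat bundles of class $C^\rho$, $\rho>3/2$.

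We use only Lipschitz, Hölder and Sobolev spaces, and write $H^1=W^{1,2}$. Identities involving derivatives of Lipschitz functions are understood almost everywhere. Bi-Lipschitz maps preserve null sets, so the chain rule holds under them. A first order operator with Lipschitz leading coefficients and locally bounded zero order term maps $L^2_{\rm loc}$ continuously into distributions, via $c\,\partial w=\partial(cw)-(\partial c)w$.

## 2. Dividing out real vector fields

If functions converge uniformly with bounded Lipschitz constants, their gradients converge weak\* in $L^\infty$. This lets us restrict almost everywhere identities to every slice.

**Lemma 2.1.** *Let $f_i,g_i$ be Lipschitz functions of $(x,y)$, and let each $\partial_i$ be a partial derivative in one of the $x$-variables. If $\sum f_i\,\partial_ig_i=0$ a.e., then for every $y$ this holds for a.e. $x$.*

*Proof.* As an element of $L^\infty(dx)$, the sum depends weak\* continuously on $y$. It vanishes for a.e. $y$. ∎

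Next we carry out Cartan's classical reduction along characteristic vector fields, with Lipschitz coefficients.

**Proposition 2.2.** *Let $\mathcal S$ be an involutive Lipschitz bundle near $0$ in $\mathbb R^\ell_t\times\mathbb R^{n-\ell}_y$, with real Lipschitz sections*

$$
X_i=\frac{\partial}{\partial t_i}+b_i(t,y)\cdot\frac{\partial}{\partial y},\qquad 1\le i\le\ell. \tag{2.1}
$$

*Set $M=\{t=0\}$ and $\mathcal S_M=\mathcal S\cap\mathbb CTM$. Then $\mathcal S_M$ is an involutive Lipschitz bundle on $M$. There is a bi-Lipschitz map $G(t,y)=(t,g(t,y))$ between neighborhoods of $0$, with $g(0,y)=y$, whose inverse $G^{-1}=(t,\pi)$ satisfies*

$$
\mathcal S=(d\pi)^{-1}\mathcal S_M\quad\text{a.e.} \tag{2.2}
$$

*Proof.* It suffices to treat $\ell=1$. Indeed, $X_2,\dots,X_\ell$ are tangent to $\{t_1=0\}$, so we can repeat the construction there and compose the resulting maps.

Write $X=X_1$, and let $\theta$ be a column of Lipschitz 1-forms giving a frame for the annihilator of $\mathcal S$. We have $\mathcal S=\mathbb CX\oplus\mathcal S'$, where $\mathcal S'=\mathcal S\cap\ker dt$ is a Lipschitz bundle that restricts to $\mathcal S_M$. For sections $Y,Y'$ of $\mathcal S'$, the identity $\theta([Y,Y'])=0$ involves only $y$-derivatives. By Lemma 2.1 it holds on $M$, so $\mathcal S_M$ is involutive.

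Let $G(t,y)$ be the time $t$ flow of $X$, starting from $(0,y)$. By Gronwall's inequality, applied forward and backward, $G$ is bi-Lipschitz. For each section $Y$ of $\mathcal S$ we have $d\theta(X,Y)=-\theta([X,Y])=0$. Hence $\iota_Xd\theta=c\,\theta$ for a bounded measurable matrix $c$.

Set $\omega=G^*\theta$. Since $\theta(X)=0$, this form has no $dt$ component, so $\omega=\sum\omega_\alpha\,dy_\alpha$. It is a sum of Lipschitz functions times differentials of Lipschitz functions, so $d\omega=G^*d\theta$ as distributions. The $dt\wedge dy_\alpha$ component of this identity reads

$$
\partial_t\omega_\alpha=(c\circ G)\,\omega_\alpha. \tag{2.3}
$$

Thus $\omega(t,y)=A(t,y)\,\omega^0(y)$ a.e., where $A=I+O(|t|)$ is the invertible fundamental matrix of (2.3). As $t\to0$, we have $G(t,\cdot)\to G(0,\cdot)$ uniformly, with bounded Lipschitz constants. Hence $\omega(t,\cdot)$ tends weak\* to the restriction of $\theta$ to $TM$, which must therefore be $\omega^0$. Consequently $\ker\omega=\mathbb C\,\partial_t\oplus\mathcal S_M$ a.e., which is (2.2). ∎

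Hartman's Frobenius theorem for Lipschitz bundles [Ha] is a special case.

**Corollary 2.3.** *Let $\mathcal E$ be a real involutive Lipschitz bundle near $0$ in $\mathbb R^k_x\times\mathbb R^{n-k}_y$, with $\mathcal E_0=\mathbb R^k\times0$. Let $X_1,\dots,X_k$ be its frame with $X_ix_j=\delta_{ij}$. Then there is a bi-Lipschitz map $G(x,y)=(x,g(x,y))$, fixing $0$, such that*

$$
\partial G/\partial x_i=X_i\circ G. \tag{2.4}
$$

*In particular, the maps $G(\cdot,y)$ are $C^{1,1}$ parametrizations of the leaves of $\mathcal E$.*

*Proof.* For $\mathcal S=\mathbb C\mathcal E$, (2.2) says $\mathcal E=\ker d\pi$. So $\partial G/\partial x_i$ lies in $\mathcal E$ a.e., and it has the same $x$-components as $X_i$. This gives (2.4) a.e., and then everywhere, since the right side is continuous. ∎

## 3. The Bergman projection of a Lipschitz complex structure

On the unit ball $B\subset\mathbb C^m=\mathbb R^{2m}$, consider vector fields

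$$
Z_j=\frac{\partial}{\partial\bar z_j}+a_j(z)\cdot\frac{\partial}{\partial z},\qquad 1\le j\le m, \tag{3.1}
$$

whose coefficients $a=(a_1,\dots,a_m)$ are Lipschitz and satisfy

$$
\|a\|_{L^\infty}+\|\nabla a\|_{L^\infty}\le\varepsilon,\qquad [Z_i,Z_j]=0. \tag{3.2}
$$

Set

$$
\delta=1-|z|^2,\qquad \psi=N/\delta,\qquad d\mu=e^{-\psi}dx. \tag{3.3}
$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mu)$. The small number $\varepsilon$ and the large number $N\ge1$ will be fixed in terms of $m$, and constants $C$ depend only on $m$. We also fix cut-offs $\chi_\nu\in C_0^\infty(B)$, with $0\le\chi_\nu\le1$, $\chi_\nu=1$ where $\delta>1/\nu$, and $|\nabla\chi_\nu|\le C/\delta$.

For a scalar function $u$ and a $\mathbb C^m$-valued function $\gamma$, define

$$
Du=(Z_ju)_j,\qquad D\gamma=(Z_i\gamma_j-Z_j\gamma_i)_{i<j},\qquad
D^*\gamma=-e^{\psi}\operatorname{div}\Bigl(e^{-\psi}\sum_j\gamma_j\overline Z_j\Bigr). \tag{3.4}
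$$

Thus $D^*$ is the formal adjoint in $L^2(\mu)$ of $u\mapsto Du$. By (3.2), $D(Du)=0$ for smooth $u$, and hence for $u\in H^1_{\rm loc}$. We put $Lu=Du$ and $L\gamma=(D\gamma,D^*\gamma)$.

Let $L'$ be the principal part of $L$. For $w\in H^1$ of compact support, of either type, Plancherel's theorem gives $\int|\nabla w|^2dx=4\int|L'w|^2dx$ when $a=0$. So for small $\varepsilon$ the operator $L$ is uniformly elliptic, and

$$
\int|\nabla w|^2\,dx\le C\int|L'w|^2\,dx. \tag{3.5}
$$

In particular, $w\in H^1_{\rm loc}$ whenever $w,Lw\in L^2_{\rm loc}$, by Proposition A.1.

**Lemma 3.1.** *For $w\in H^1_{\rm loc}$ and $r=0,1,2$,*

$$
\|\delta^r\nabla w\|\le C\|\delta^rLw\|+CN\|\delta^{r-2}w\|. \tag{3.6}
$$

*Proof.* Apply (3.5) to $\chi_\nu\delta^re^{-\psi/2}w$. The terms from differentiating the scalar factor, and those from $L-L'$, are bounded by $CN\delta^{r-2}e^{-\psi/2}|w|$. Let $\nu\to\infty$. ∎

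To handle negative powers of $\delta$ we use the truncations

$$
\rho=\delta\,(\delta+\tau)^{-r-1},\qquad \tau>0,\quad r=0,1,2. \tag{3.7}
$$

Note that $\rho/\delta$ is bounded, $|\nabla\rho|\le8\rho/\delta$, and $\rho\nearrow\delta^{-r}$ as $\tau\searrow0$.

**Lemma 3.2.** *If $\gamma,L\gamma\in L^2(\mu)$, then*

$$
\|\rho\gamma/\delta\|\le4N^{-1/2}\,\|\rho L\gamma\|. \tag{3.8}
$$

*Proof.* First let $\gamma\in H^1$ have compact support. Let $U=\sum\gamma_j\overline Z_j$, with components $U^\alpha$ in the real coordinates. Integrating by parts twice gives the weighted Bochner identity

$$
\int\bigl|e^\psi\operatorname{div}(e^{-\psi}U)\bigr|^2d\mu
=\int\sum_{\alpha,\beta}\Bigl(\partial_\alpha U^\beta\,\partial_\beta\overline{U^\alpha}+(\partial_\alpha\partial_\beta\psi)\,U^\alpha\overline{U^\beta}\Bigr)d\mu. \tag{3.9}
$$

It holds for smooth vector fields of compact support, and so for $U$ by approximation in $H^1$. The left side is $\|D^*\gamma\|^2$. The Hessian of $\psi$ is at least $2N\delta^{-2}I$, and $|U|^2\ge|\gamma|^2/2$, so the Hessian term is at least $N|\gamma/\delta|^2$. Up to an error bounded by $C\varepsilon|\gamma|(|\nabla\gamma|+|\gamma|)$, the other term is

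$$
\sum_{i,j}(Z_i\gamma_j)\overline{(Z_j\gamma_i)}=\sum_{i,j}|Z_i\gamma_j|^2-|D\gamma|^2\ge-|D\gamma|^2.
$$

Hence, using (3.6) with $r=1$,

$$
\begin{aligned}
N\|\gamma/\delta\|^2&\le\|L\gamma\|^2+C\varepsilon\|\gamma/\delta\|\bigl(\|\delta\nabla\gamma\|+\|\gamma\|\bigr)\\
&\le\|L\gamma\|^2+C\varepsilon\|\gamma/\delta\|\bigl(\|L\gamma\|+N\|\gamma/\delta\|\bigr).
\end{aligned}
$$

For $\varepsilon$ small, independently of $N$, this yields $N^{1/2}\|\gamma/\delta\|\le2\|L\gamma\|$.

For general $\gamma$, apply this to $\chi_\nu\rho\gamma$ and let $\nu\to\infty$, obtaining

$$
N^{1/2}\|\rho\gamma/\delta\|\le2\|\rho L\gamma\|+C\|\rho\gamma/\delta\|.
$$

The last term is finite, and it can be absorbed when $N$ is large. ∎

Let $P$ be the orthogonal projection of $L^2(\mu)$ onto the closed subspace

$$
\mathcal H=\{h\in L^2(\mu):Dh=0\}.
$$

The following is our basic estimate.

**Proposition 3.3.** *If $v,Dv\in L^2(\mu)$, there is a unique $\gamma\in L^2(\mu)$ with $D\gamma=0$ and $D^*\gamma=v-Pv$. For $r=0,1,2$,*

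$$
\|\delta^{-r}(v-Pv)\|+\|\delta^{-r-1}\gamma\|\le C\|\delta^{1-r}Dv\|. \tag{3.10}
$$

*Proof.* Let $\mathcal K=\{\gamma\in L^2(\mu):D\gamma=0,\ D^*\gamma\in L^2(\mu)\}$. Taking $r=0$ and $\tau\to0$ in (3.8), we have $\|\gamma/\delta\|\le C\|D^*\gamma\|$ on $\mathcal K$. This gives uniqueness, and shows that $\mathcal K$ is a Hilbert space with norm $\|D^*\gamma\|$. It also justifies the formula

$$
(D^*\gamma,h)=(\gamma,Dh),\qquad \gamma\in\mathcal K,\quad h\in L^2(\mu)\cap H^1_{\rm loc},\quad |\gamma||Dh|\in L^1(\mu). \tag{3.11}
$$

Indeed, (3.11) holds for $\chi_\nu h$, and $(\gamma,hD\chi_\nu)\to0$ by dominated convergence.

By the Riesz representation theorem, there is $\gamma\in\mathcal K$ such that

$$
(D^*\gamma,D^*\eta)=(Dv,\eta),\qquad\eta\in\mathcal K. \tag{3.12}
$$

This also holds for every $\eta\in C_0^\infty(B,\mathbb C^m)$. To see it, write $\eta=\eta'+\eta''$, with $\eta'$ the orthogonal projection of $\eta$ onto $\ker D$. Since $D^2=0$, the part $\eta''$ is orthogonal to $Dv$, and to $D\zeta$ for every test function $\zeta$. So $D^*\eta''=0$, $\eta'\in\mathcal K$, and $\eta''$ contributes to neither side of (3.12).

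Thus $u=D^*\gamma$ satisfies $Du=Dv$. By (3.11), $u\perp\mathcal H$, so $u=v-Pv$. Now take $h=\rho^2u$ in (3.11):

$$
\|\rho u\|^2=(\gamma,\ \rho^2Dv+2\rho u\,D\rho)\le\|\rho\gamma/\delta\|\,\bigl(\|\delta\rho\,Dv\|+C\|\rho u\|\bigr).
$$

By (3.8), $\|\rho\gamma/\delta\|\le4N^{-1/2}\|\rho u\|$. We fix $N$ so large that the last term can be absorbed. Then $\|\rho u\|+\|\rho\gamma/\delta\|\le C\|\delta\rho\,Dv\|$, and (3.10) follows as $\tau\to0$. ∎

We can now compare two structures. Let $a'$ also satisfy (3.2), with associated $D'$, $\mathcal H'$, $P'$.

**Proposition 3.4.** *If $v$ is Lipschitz on $\overline B$, then*

$$
\|P'v-Pv\|\le C_v\,\|a-a'\|_{L^\infty}, \tag{3.13}
$$

*where $C_v$ depends only on $m$ and the Lipschitz norm of $v$.*

*Proof.* Put $f=Pv$ and $v-f=D^*\gamma$. All powers of $\delta$ belong to $L^2(\mu)$. So (3.10) with $r=2$, followed by (3.6) with $r=0$, gives

$$
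\|\delta^{-2}f\|+\|\delta^{-3}\gamma\|+\|\nabla f\|\le C_v. \tag{3.14}
$$

As in (1.6), $P'v-Pv=P'(v-f)-(f-P'f)$. Since $D'f=(D'-D)f$, Proposition 3.3 for $a'$ gives

$$
\|f-P'f\|\le C\|D'f\|\le C_v\|a-a'\|_{L^\infty}.
$$

For the other term, take $h\in\mathcal H'$. By (3.6) for $a'$, we have $\|\delta^2\nabla h\|\le C\|h\|$. Hence, by (3.11),

$$
|(v-f,h)|=\bigl|(\gamma,(D-D')h)\bigr|\le C\|a-a'\|_{L^\infty}\|\delta^{-2}\gamma\|\,\|\delta^2\nabla h\|\le C_v\|a-a'\|_{L^\infty}\|h\|.
$$

Taking $h=P'(v-f)$ completes the proof. ∎

## 4. Holomorphic coordinates with parameters

For $a$ satisfying (3.2), set

$$
F_a=(Pz_1,\dots,Pz_m):B\longrightarrow\mathbb C^m. \tag{4.1}
$$

Interior estimates turn the results of §3 into a Newlander–Nirenberg theorem with parameters. Let $B_{1/2}$ be the ball of radius $1/2$.

**Proposition 4.1.** *If $\varepsilon=\varepsilon(m)$ is small enough and $a,a'$ satisfy (3.2), then $F_a$ is $C^1$, $Z_jF_a=0$, and on $B_{1/2}$,*

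$$
|dF_a-I|\le\tfrac12,\qquad |F_a-F_{a'}|\le C\|a-a'\|_{L^\infty}. \tag{4.2}
$$

*Proof.* Fix $q=2m+1$, and let $K$ denote any ball with closure in $B$. The map $u=z-F_a$ satisfies $Z_ju=a_j$, and $\|u\|\le C\varepsilon$ by (3.10). Proposition A.1 gives $\|u\|_{W^{1,q}(K)}\le C_K\varepsilon$. For each partial derivative $\partial$,

$$
Z_j(\partial u)=\partial a_j-(\partial a_j)\cdot\frac{\partial u}{\partial z},
$$

so a second application gives $\|u\|_{W^{2,q}(K)}\le C_K\varepsilon$. As $W^{2,q}(K)\subset C^1(\overline K)$, the first estimate in (4.2) holds for small $\varepsilon$.

Next, $Z_j(F_a-F_{a'})=(a'_j-a_j)\cdot\partial F_{a'}/\partial z$. Propositions 3.4 and A.1 therefore give

$$
\|F_a-F_{a'}\|_{W^{1,q}(K)}\le C_K\|a-a'\|_{L^\infty}, \tag{4.3}
$$

and $W^{1,q}(K)\subset C(\overline K)$. ∎

## 5. Charts on Levi-flat CR-manifolds

We first show that a Lipschitz solution of the homogeneous equations is automatically more regular along the leaves. Here $\mathcal V$ need not vanish.

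**Lemma 5.1.** *Assume (1.1), and let $w$ be a Lipschitz function near $p$, annihilated by the sections of $\mathcal S$. Then $p$ has a neighborhood $U$ such that, for every $s<1$, $w$ is $C^{1+s}$ on each leaf of $\mathcal E$ in $U$, and $Xw\in C^s(U)$ for all $X\in\operatorname{Lip}(U,\mathcal E)$.*

*Proof.* Take $G$ and $X_i$ from Corollary 2.3, and set $W_y(x)=w(G(x,y))$. By (2.4), it suffices to show that $\nabla_xW_y(x)$ is $C^s$ jointly in $(x,y)$.

Write a Lipschitz frame of $\mathcal S$ as $\sum_ic_{ji}X_i$. By (2.4) and Lemma 2.1, for every $y$,

$$
L_yW_y=0,\qquad L_y=\Bigl(\sum_ic_{ji}(G(x,y))\frac{\partial}{\partial x_i}\Bigr)_j. \tag{5.1}
$$

This system is elliptic, because a real covector annihilating $\mathcal S$ annihilates $\mathcal S+\overline{\mathcal S}=\mathbb C\mathcal E$.

Take $k<q<\infty$ and $s=1-k/q$. Differentiating (5.1) in $x$ shows that $L_y\nabla_xW_y$ is uniformly bounded. By Proposition A.1, on a smaller ball $\nabla_xW_y$ is bounded in $W^{1,q}\subset C^s$, uniformly in $y$.

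Now let $h=|y-y'|$ be small. Both $W_y-W_{y'}$ and $L_y(W_y-W_{y'})=(L_{y'}-L_y)W_{y'}$ are $O(h)$. By Proposition A.1 again, $R=\nabla_x(W_y-W_{y'})$ has $L^q$ norm $O(h)$ on the smaller ball. Comparing $R(x)$ with its mean over a ball of radius $h$, we get

$$
|R(x)|\le Ch^s+Ch^{-k/q}\|R\|_{L^q}\le Ch^s,
$$

with constants that depend on $w$, $\mathcal S$ and $q$. Since $q$ is arbitrarily large, the lemma follows. ∎

Now assume $\mathcal V=0$, so $k=2m$. Choose coordinates $(z,y)\in\mathbb C^m\times\mathbb R^{n-k}$ centered at $p$, in which $\mathcal S_p$ is spanned by the $\partial/\partial\bar z_j$. Near $p$, the bundle $\mathcal S$ has a Lipschitz frame

$$
Y_j=\frac{\partial}{\partial\bar z_j}+b_j\cdot\frac{\partial}{\partial z}+c_j\cdot\frac{\partial}{\partial y},\qquad b_j(0)=0,\quad c_j(0)=0. \tag{5.2}
$$

The bracket $[Y_i,Y_j]$ lies in $\mathcal S$ and has no $\partial/\partial\bar z$ component, so it vanishes. In particular, $Y_ib_j=Y_jb_i$.

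Apply Corollary 2.3 to $\mathcal E$, with $x=z$. As $Y_j$ is a section of $\mathbb C\mathcal E$, (2.4) shows that for Lipschitz $w$,

$$
(Y_jw)\circ G=Z_j(w\circ G),\qquad Z_j=\frac{\partial}{\partial\bar z_j}+a_j(z,y)\cdot\frac{\partial}{\partial z},\quad a_j=b_j\circ G. \tag{5.3}
$$

Hence $Z_ia_j=Z_ja_i$ a.e. By Lemma 2.1, $[Z_i,Z_j]=0$ for every fixed $y$.

The function $a$ is Lipschitz and $a(0,0)=0$. After dilating $(z,y)$, which replaces $a$ by $a(\lambda z,\lambda y)$ with $\lambda$ small, we may assume that $a(\cdot,y)$ satisfies (3.2) for all $|y|<1$. By (4.2), the map

$$
\Psi(z,y)=\bigl(F_{a(\cdot,y)}(z),\,y\bigr),\qquad |z|<1/2,\quad |y|<1, \tag{5.4}
$$

is bi-Lipschitz, and its image is open by invariance of domain. Its components are annihilated by the $Z_j$. Setting $\Phi=\Psi\circ G^{-1}$ and applying Lemma 5.1, we obtain the following.

**Proposition 5.2.** *Let $\mathcal S$ be a Lipschitz Levi-flat CR structure on $\Omega$. Each $p\in\Omega$ has a neighborhood $U$ with a bi-Lipschitz map $\Phi$ onto an open subset of $\mathbb C^m\times\mathbb R^{n-k}$, whose components are CR functions. For every $s<1$, we have $X\Phi\in C^s(U)$ for all $X\in\operatorname{Lip}(U,\mathcal E)$, and $\Phi$ is a $C^{1+s}$ embedding of each leaf.*

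The last assertion holds because a bi-Lipschitz $C^1$ map has injective derivative.

## 6. The general case

We return to an arbitrary bundle satisfying (1.1).

**Proposition 6.1.** *Assume (1.1). Each $p\in\Omega$ has a neighborhood $U$ with the following properties.*

*(i) There is a Lipschitz fibration $\pi:U\to M$ onto a manifold with a Lipschitz Levi-flat CR structure $\mathcal S_M$, such that $\mathcal S=(d\pi)^{-1}\mathcal S_M$ a.e.*

*(ii) There is a bi-Lipschitz map*

$$
\Phi=(t,\varphi,\xi):U\longrightarrow\mathbb R^\ell\times\mathbb C^m\times\mathbb R^{n-k} \tag{6.1}
$$

*onto an open set, such that $\varphi$ and $\xi$ factor through $\pi$, and $\mathcal S$ is a.e. the common kernel of $d\varphi$ and $d\xi$.*

*(iii) For every $s<1$, we have $X\Phi\in C^s(U)$ for all $X\in\operatorname{Lip}(U,\mathcal E)$, and $\Phi$ is a $C^{1+s}$ embedding of each leaf of $\mathcal E$.*

*Proof.* Choose coordinates $(t,y)$ centered at $p$ with $\mathcal V_p=\mathbb R^\ell\times0$. Then $\mathcal V$ has a Lipschitz frame of the form (2.1). Proposition 2.2 applies, with this frame, to both $\mathcal S$ and $\mathcal S+\overline{\mathcal S}$. Along $M=\{t=0\}$ we have $\mathcal S=\mathbb C\mathcal V\oplus\mathcal S_M$ and $\mathcal V\cap TM=0$. Therefore

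$$
\mathcal S_M+\overline{\mathcal S}_M=(\mathcal S+\overline{\mathcal S})\cap\mathbb CTM,\qquad \mathcal S_M\cap\overline{\mathcal S}_M=0.
$$

So $\mathcal S_M$ is a Levi-flat CR structure of rank $m$. Taking $U$ to be the image under $G$ of a product neighborhood, we get (i) from (2.2).

Let $\Phi_M$ be the chart on $M$ from Proposition 5.2, and set $\Phi=(t,\Phi_M\circ\pi)$, shrinking $U$ as needed. This map is bi-Lipschitz, since $(t,\pi)$ and $\Phi_M$ are. By (i), $d\varphi$ and $d\xi$ annihilate $\mathcal S$. Their $m+n-k$ components are independent a.e., and this number is the codimension of $\mathcal S$. This proves (ii).

Finally, $t$ is smooth and Lemma 5.1 applies to $\varphi$ and $\xi$, which gives (iii). ∎

## A. Interior elliptic estimates

The following standard result was used above. We include its derivation from the Mikhlin multiplier theorem [St, Chapter IV, §3], in this form: a function homogeneous of degree $0$ and smooth on $\mathbb R^d\setminus0$ is a Fourier multiplier on $L^q$, for $1<q<\infty$.

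**Proposition A.1.** *Let $L=\sum c_i(x)\partial_i+c_0(x)$ be a system on a ball $K'\subset\mathbb R^d$, with $c_1,\dots,c_d$ Lipschitz and $c_0$ bounded. Assume $|\sum c_i(x)\xi_iv|\ge\kappa|\xi||v|$ for $\xi\in\mathbb R^d$, with $\kappa>0$. If $2\le q<\infty$, $w\in L^2(K')$ and $Lw\in L^q(K')$, then on each ball $K\Subset K'$ we have $w\in W^{1,q}(K)$ and*

$$
\|w\|_{W^{1,q}(K)}\le C\bigl(\|Lw\|_{L^q(K')}+\|w\|_{L^2(K')}\bigr). \tag{A.1}
$$

*Here $C$ depends only on $q$, $\kappa$, the balls, the size of the system, and the bounds on its coefficients.*

*Proof.* For constant coefficients and $c_0=0$, let $\sigma(\xi)=\sum c_i\xi_i$. The multiplier $\xi_i(\sigma^*\sigma)^{-1}\sigma^*$ takes $Lw$ to $\partial_iw$. Freezing coefficients and using a partition of unity, we obtain in general

$$
\|\nabla w\|_{L^q}\le C\bigl(\|Lw\|_{L^q}+\|w\|_{L^q}\bigr) \tag{A.2}
$$

for smooth $w$ supported in a fixed compact subset of $K'$.

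If $J$ is a mollifier with kernel $j$, and $c$ is Lipschitz, then

$$
[c\,\partial,J]w(x)=\int\bigl(c(x)-c(x')\bigr)\,\partial j(x-x')\,w(x')\,dx'+J\bigl((\partial c)w\bigr)(x).
$$

This commutator is bounded on $L^q$, uniformly in the scale of $J$. So (A.2) extends to compactly supported $w\in L^q$ with $Lw\in L^q$. Cutting off, we get (A.1) with $\|w\|_{L^q(K')}$ as the last term. Starting from exponent $2$, finitely many applications of this and of the Sobolev embedding theorem, on nested balls, give (A.1). ∎

## B. The case of $C^1$ bundles

**Proposition B.1.** *If $\mathcal S$ satisfies (1.1) and is of class $C^1$, the charts of Propositions 5.2 and 6.1 are $C^1$ diffeomorphisms.*

*Proof.* The bundles $\mathcal V$ and $\mathcal E$, the flows in §2, and the function $a$ in (5.3) are now $C^1$. A bi-Lipschitz $C^1$ map between open sets is a diffeomorphism, and the $z$-derivatives of (5.4) are continuous by Lemma 5.1. It remains to treat the $y$-derivatives.

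Use a subscript $y$ for the objects of §3 attached to $a(\cdot,y)$, and a subscript $0$ for those attached to a given point $y_0$. Fix $j$, and write $f_y=P_yz_j$ and $z_j-f_y=D_y^*\gamma_y$, as in Proposition 3.3. For a coordinate vector $e$, set

$$
y'=y+\tau e,\qquad Q=(f_{y'}-f_y)/\tau.
$$

We claim that $Q$ converges locally uniformly on $B$ as $(y,\tau)\to(y_0,0)$. This suffices: taking $y=y_0$ shows that $\partial_ef$ exists, and letting $\tau\to0$ first shows that it is continuous.

By (3.13) and (4.3), $Q$ is bounded in $L^2(\mu)$ and in $W^{1,q}_{\rm loc}$, with $q>2m$. By compactness, we need only show that all its weak limits $Q_0$ coincide. The coefficients of $(D_{y'}-D_y)/\tau$ converge uniformly to those of an operator $\dot D$. Since $D_{y'}Q=-\tau^{-1}(D_{y'}-D_y)f_y$, we have

$$
D_0Q_0=-\dot Df_0. \tag{B.1}
$$

Now take $h\in\mathcal H_0$ and put $h'=P_{y'}h$. By Proposition 3.4 and the density of Lipschitz functions, $h'\to h$ in $L^2(\mu)$. Applying (3.6) for $D_{y'}$ to $h'-h$ then gives $\|\delta^2\nabla(h'-h)\|\to0$.

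By (3.14), $\delta^{-2}\gamma_y$ is bounded in $L^2(\mu)$. Any weak limit $\delta^{-2}\gamma$ satisfies $D_0\gamma=0$ and $D_0^*\gamma=z_j-f_0$, so $\gamma=\gamma_0$ by the uniqueness in Proposition 3.3. We can therefore pass to the limit in

$$
(Q,h')=\tau^{-1}(z_j-f_y,h')=\tau^{-1}\bigl(\gamma_y,(D_y-D_{y'})h'\bigr),
$$

obtaining

$$
(Q_0,h)=-(\gamma_0,\dot Dh),\qquad h\in\mathcal H_0. \tag{B.2}
$$

The difference of two weak limits lies in $\mathcal H_0$ by (B.1), and is orthogonal to $\mathcal H_0$ by (B.2). Hence it is zero. ∎
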